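\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}
\numberwithin{equation}{section}
\begin{document}

\title[$E$-operators and radii at infinity]{$E$-operators and the $p$-adic radii of their solutions at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Manjra characterized $E$-operators by a condition on the Newton--Ramis polygon, together with a $p$-adic condition on a fundamental matrix at infinity with rational exponents. We show that the radii of the scalar solutions at infinity are enough. With no assumption on the finite singularities or on the exponents, the radius condition holds exactly when the solutions are sums of solutions of $E$-operators multiplied by powers of $x$. We also lower the required radius to a threshold which is sharp for the underlying local estimate. For an irreducible operator of order $\mu$ satisfying the polygon condition, it is enough to test $\mu-1$ solutions, and $\mu-2$ are not enough.
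\end{abstract}
\maketitle

\section{Introduction}
Throughout, $K$ is a number field and $V_0$ is its set of finite places. If $v\in V_0$ lies over $p=p(v)$, we take $|p|_v=1/p$ and write $\pi_v=p^{-1/(p-1)}$. The $v$-adic radius of convergence of $f\in K((x))$ is $r_v(f)$. For an invertible matrix $Y$ we put $R_v(Y)=\min(r_v(Y),r_v(Y^{-1}))$.

Andr\'e \cite{A2} defined $E$-operators as the Fourier transforms of $G$-operators, and proved that every $E$-function is annihilated by one. Manjra and Remmal \cite{MR} characterized them by their generic radii of convergence. Manjra \cite[Theorem 3.1]{M} then proved that $\psi\in K[x,d/dx]$ is an $E$-operator if and only if:
\begin{itemize}
\item[(M1)] $\psi$ does not have constant coefficients;
\item[(M2)] its Newton--Ramis polygon has no slope other than $-1$ and $0$;
\item[(M3)] its companion system has a fundamental solution $Y(1/x)x^{-\Gamma}e^{-\Delta x}$, with $\Delta$ diagonal and commuting with $\Gamma$, where $\Gamma$ has rational eigenvalues and $\prod_v\min(R_v(Y)\pi_v,1)\ne0$.
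\end{itemize}
Later work, such as \cite{FR} and \cite{Le}, describes the solutions of $E$-operators further or treats Siegel's wider definition. We know of no later improvement of this criterion.

Condition (M2) is not local at infinity: it says in particular that $0$ is a regular singularity and that there is no other finite one. Theorem \ref{main} removes it. It also removes the condition on $Y^{-1}$ and the rationality of the exponents, and it classifies the operators that remain. In particular it covers operators with apparent singularities, such as the minimal operators of $E$-functions. Moreover, (M3) asks for radii close to $p^{1/(p-1)}$, and we only ask for radii greater than $p^{\kappa_\mu/p}$, where $\mu$ is the order and
$$\kappa_\mu=0\quad(\mu\le3),\qquad \kappa_\mu=1-\frac1{\mu-2}\quad(\mu\ge3).$$

One would like to test a single solution, as in Andr\'e's conjectures \cite[3.1.3, 3.4.1]{A3}. These conjectures need some restriction on the exponents, as the elementary example $\sum x^n/(n^2+1)$ shows. Theorem \ref{few} reduces the number of solutions to be tested. For irreducible operators satisfying (M2), with unrestricted exponents, the number it gives is optimal. We do not settle the case of one solution and rational exponents when $\mu\ge4$. Nor do we know whether $\kappa_\mu$ can be replaced by $0$ for $\mu\ge4$.

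The proofs rest on the criterion of \cite{MR} and on the theory of subsidiary radii \cite{CD,Ke}. Several ideas have precedents. Obtaining regularity and rational exponents from many primes goes back to Katz \cite{K1}. Exploiting radii greater than $1$ goes back to B\'ezivin and Robba \cite{BR}. The projector of section 4 lifts the decomposition by eigenvalues of the $p$-curvature \cite{vdP}. The integrality used in section 5 is of the kind found in \cite[\S10.7]{Ke}.

Section 2 collects the results we quote. Section 3 states the theorems and proves the necessity of their conditions. Section 4 separates the exponents modulo $\bQ$, and section 5 passes from radii at infinity to generic radii. Sufficiency is proved in section 6, and section 7 contains the examples showing sharpness.

\section{Notations and preliminaries}
We replace $K$ by a finite extension whenever convenient; this affects none of our conditions. We write $\partial=d/dx$, $\vartheta=x\partial$ and $\cM_\psi=K(x)[\partial]/K(x)[\partial]\psi$. ``Almost all'' means all but finitely many. A set $S\subset V_0$ is \emph{large} if
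$$\sum_{v\notin S}\frac{\log p(v)}{p(v)}<\infty .$$
Finite intersections of large sets are large.

\begin{lemma}\label{kron}
If $\alpha\in K$ reduces into $\bF_p$ at every place of a large set, then $\alpha\in\bQ$.
\end{lemma}
\begin{proof}
Otherwise, by Chebotarev's theorem, the primes that do not split completely in $\bQ(\alpha)$ have positive density. Above almost every such prime there is a place where $\alpha$ does not reduce into $\bF_p$.
\end{proof}

\subsection{Formal solutions at infinity}
Solutions are taken in the ring of finite sums of terms $f(1/x)x^{-\gamma}(\ln x)^ke^{-\delta x}$, with $f\in K((x))$ and $\gamma,\delta\in K$. Let $\psi$ have order $\mu$. A \emph{family of size $n$} for $\psi$ is a row of $n$ linearly independent solutions
\begin{equation}\label{fam}
(f_1(1/x),\dots,f_n(1/x))\,x^{-\Gamma}e^{-\Delta x},
\end{equation}
where $f_i\in K((x))$, $\Gamma,\Delta\in\M_n(K)$, and $\Delta$ is diagonal and commutes with $\Gamma$. The eigenvalues of $\Gamma$ are its \emph{exponents}, and those of $\Delta$ are its \emph{parameters}. It is a \emph{basis} if $n=\mu$.

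For a system $\vartheta Z=AZ$ of rank $\mu$, called the system $A$ for short, a family is a solution $Yx^{-\Gamma}e^{-\Delta x}$ with $Y\in\M_{\mu\times n}(K((1/x)))$ of rank $n$. Thus
\begin{equation}\label{Y}
\vartheta Y=AY+Y(\Gamma+\Delta x),
\end{equation}
and $Y$ embeds the \emph{model} $\vartheta z=-(\Gamma+\Delta x)z$ in the system $A$. Here $r_v(Y)$ is the radius in the variable $1/x$. A family \eqref{fam} and its derivatives give a family of the companion system, with $r_v(Y)=\min_ir_v(f_i)$. A family is \emph{admissible} if
$$r_v(Y)>p^{\kappa_\mu/p}\quad\text{for all $v$ in a large set}.$$

Suppose that a basis exists. Then the slopes at infinity lie in $\{0,1\}$. The exponents modulo $\bZ$ and the parameters of any family occur among those of the basis, with multiplicities. The remaining $\mu-n$ parameters are said to be \emph{omitted}. \emph{Twisting} by $x^\gamma e^{\delta x}$ replaces $(A,\Gamma,\Delta)$ by $(A+\gamma+\delta x,\Gamma-\gamma,\Delta-\delta)$ and does not change $Y$.

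By Clark's theorem \cite{Cl}, a holonomic series over $K$ has $r_v>0$ for every $v\in V_0$. This applies to the entries of $Y$.

\subsection{$E$-operators}
An \emph{$\cE$-function} is a series $f=\sum n!\,a_nx^n$ such that $\sum a_nx^n$ is a (holonomic) $G$-function. These series form a $K[x]$-module \cite[1.1.1, 2.1.1]{A2}. By \cite[p.~126]{A1} they satisfy
\begin{equation}\label{prod}
\prod_v\min(r_v(f)\pi_v,1)\ne0 .
\end{equation}
As in \cite{M}, operators with constant coefficients are not counted as $E$-operators. Condition (M2) means that the leading coefficient is a monomial, that $0$ is regular or regular singular, and that the slopes at infinity lie in $\{0,1\}$. Let $R_v(\psi,\rho)\le\rho$ be the radius of convergence of the solutions at a generic point of absolute value $\rho$.

\begin{theorem}[{\cite[Th\'eor\`eme 1.1]{MR}}]\label{MR}
An operator $\psi$ of positive order satisfying \textup{(M1)} is an $E$-operator if and only if it satisfies \textup{(M2)} and $\prod_vR_v(\psi,\pi_v)/\pi_v\neq0$.
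\end{theorem}

\begin{theorem}[{\cite[Th\'eor\`eme 4.3]{A2}}]\label{An}
An $E$-operator has rational exponents at $0$. It has a basis \eqref{fam} with rational exponents in which the $f_i$ are $\cE$-functions.
\end{theorem}

\subsection{Radii at a generic point}
Fix $v$. Let $F_\rho$ be the completion of $K_v(x)$ for the Gauss norm $|\cdot|_\rho$. A system $A$ over $F_\rho$ has intrinsic subsidiary radii $0<s_1\le\dots\le s_\mu\le1$, and $\rho s_1$ is its generic radius. We put $s_{\mu+1}=1$. We use the following facts from \cite{Ke}.
\begin{itemize}
\item[(R1)] (Chapters 6 and 9.) The $s_i$ are invariant under isomorphism and duality. The radii of an extension are those of the submodule together with those of the quotient. For a tensor product, $s_1$ is at least the minimum of the two values. With $T=\vartheta-A$ one has $1/s_1=\lim_n\|\binom Tn\|^{1/n}$, so $s_1\ge\pi_v$ if $|A|_\rho\le1$.
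\item[(R2)] (Chapter 9.) The equation $\vartheta z=(\gamma+\delta x)z$ has $s_1=\min(1,\pi_v/(|\delta|_v\rho))$ if $\gamma\in\bZ_p$. It has $s_1=\pi_v$ if $\delta=0$ and $\gamma$ is integral but does not reduce into $\bF_p$.
\item[(R3)] (\S6.5.) For the operator $\partial^\mu+a_1\partial^{\mu-1}+\dots+a_\mu$, the inequality $s_1\ge\pi_v$ implies $|a_j|_\rho\rho^j\le1$ for all $j$. If $s_j<\min(s_{j+1},\pi_v)$, then $\prod_{i\le j}(\pi_v/s_i)=|a_j|_\rho\rho^j$.
\item[(R4)] (Theorem 10.5.1.) Suppose $s_1\ge\pi_v$. The push-forward by $t=x^p$, taken at $|t|=\rho^p$, has radii $s_1^p,\dots,s_\mu^p$, together with $\pi_v^p$ repeated $(p-1)\mu$ times.
\item[(R5)] (\S9.1 and Theorem 11.3.2.) A finite differential module on a closed annulus is free. For such a module, $-\log(s_1\cdots s_j)$ is a continuous, piecewise affine, convex function of $\log\rho$.
\end{itemize}

For $\rho\in p^{\bQ}$, let $\cB_\rho\subset F_\rho$ be the ring of series $\sum_{k\in\bZ}c_kx^k$ over $K_v$ with $|c_k|_v\rho^k\to0$ as $|k|\to\infty$. Let $\cB_\rho^+$ be the subring where $c_k=0$ for $k<0$, and $\cB_\rho^-$ the subring where $c_k=0$ for large $k$. The entries of $Y$ lie in $\cB_\rho^-$ when $\rho>1/r_v(Y)$.

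\section{The main theorem}
\begin{theorem}\label{main}
Let $\psi\in K[x,\partial]$ have order $\mu\ge1$ and a basis \eqref{fam}, with arbitrary exponents. The following conditions are equivalent:
\begin{itemize}
\item[(1)] $r_v(f_i)>p^{\kappa_\mu/p}$ for all $i$ and all $v$ in a large set;
\item[(2)] $\prod_v\min(r_v(f_i)\pi_v,1)\ne0$ for all $i$;
\item[(3)] the series $x^Nf_i$ are $\cE$-functions for $N$ large;
\item[(4)] there are finitely many $\gamma_j\in K$ and $E$-operators $\Psi_j$ such that every solution of $\psi$ has the form $\sum_jx^{-\gamma_j}y_j$ with $\Psi_jy_j=0$.
\end{itemize}
In \textup{(4)} one can take for the $\gamma_j$ representatives of the exponents modulo $\bQ$, and each $x^{-\gamma_j}y_j$ is then a solution of $\psi$.
\end{theorem}

\begin{corollary}\label{cor}
Let $\psi\in K[x,\partial]$ have positive order.
\begin{itemize}
\item[(1)] $\psi$ is a right factor in $K(x)[\partial]$ of an $E$-operator if and only if it has an admissible basis with rational exponents.
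\item[(2)] $\psi$ is an $E$-operator if and only if, in addition, it satisfies \textup{(M1)} and its leading coefficient is a monomial.
\item[(3)] Condition \textup{(M3)} alone holds if and only if $a\psi$ is an $E$-operator for some $a\in K(x)^\times$.
\end{itemize}
\end{corollary}

If (M2) is kept, fewer solutions are needed. Up to a monomial factor, an operator satisfying (M2) has the form used in the next statement. Irreducibility is meant over $\overline K(x)$.

\begin{theorem}\label{few}
Let $\psi=\vartheta^\mu+b_1\vartheta^{\mu-1}+\dots+b_\mu$, with $b_i\in K[x]$. Suppose that $\psi$ has a basis at infinity, and an admissible family of size $n\ge1$.
\begin{itemize}
\item[(1)] If $\psi$ is irreducible and $n\ge\mu-1$, then $x^\gamma\psi x^{-\gamma}$ is an $E$-operator for every exponent $\gamma$ at infinity.
\item[(2)] If the exponents at infinity are rational, then $\psi$ is an $E$-operator in each of the following cases:
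\begin{itemize}
\item[(a)] the omitted parameters are all equal;
\item[(b)] all omitted parameters but one are equal, and the exponents at $0$ are rational;
\item[(c)] $\psi$ is irreducible and $n\ge\mu-2$.
\end{itemize}
\end{itemize}
\end{theorem}

For example, by (a), a single solution suffices in any order when the parameters have multiplicities $1$ and $\mu-1$ and the exponents at infinity are rational.

\subsection{Preliminary results}
\begin{lemma}\label{lattice}
Suppose that $\psi$ has a basis with $\min_ir_v(f_i)>1$ for infinitely many $v$. Then there exist $A\in\M_\mu(K[x])$, a row $c\in K[x]^\mu$ and $L_1,\dots,L_\mu\in K[x][\vartheta]$ with the following property. The maps $y\mapsto(L_iy)_i$ and $Z\mapsto cZ$ are inverse bijections between the solutions of $\psi$ and those of $\vartheta Z=AZ$.
\end{lemma}
\begin{proof}
Let $\partial^\mu+a_1\partial^{\mu-1}+\dots+a_\mu$ be the monic form of $\psi$. Write the matrix of the $\vartheta^i$-derivatives of the basis, $0\le i<\mu$, as $Yx^{-\Gamma}e^{-\Delta x}$. Choose $v$ with $r_v(Y)>1$ such that $\Gamma$ and $\Delta$ are integral, the nonzero finite singularities are units, and $|a_j|_\rho=\rho^{\ord_0a_j}$ for all $\rho\le1$. These last conditions exclude finitely many places. Take $\rho\in p^{\bQ}$ with $1/r_v(Y)<\rho<1$.

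Over $F_\rho$, the matrix $Y$ identifies the companion system with the model, so $s_1\ge\pi_v$ by (R1). By (R3), $\ord_0a_j\ge-j$ for all $j$. This is Fuchs's condition at $0$.

Let $a\ne0$ be a finite singularity. Taylor expansion at $a$ embeds $\cB_\rho^-$ in $K_v[[x-a]]$. Let $U\in\GL_\mu(K_v[[x-a]])$ be a fundamental solution of the model. Then $YU$ is a solution of the companion system, with entries in $K_v[[x-a]]$ and nonzero determinant.

Let $e$ be the class of $1$ in $\cM_\psi$, and write $\vartheta^ke=\sum_{i<\mu}c_{ki}\vartheta^ie$. By Cramer's rule, the pole of $c_{ki}$ at $a$ has order at most $\ord_a\det(YU)$, for all $k$. By Fuchs's condition, $c_{ki}$ has no pole at $0$, and it has none at the ordinary points. Hence $\sum_kK[x]\vartheta^ke$ is a finitely generated $K[x]$-module, so it is free of rank $\mu$. Choose a basis $e_i=L_ie$, and define $A$ and $c$ by $\vartheta e_i=\sum_jA_{ij}e_j$ and $e=\sum_ic_ie_i$.
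\end{proof}

\begin{lemma}\label{det}
If $A\in\M_\mu(K[x])$ and $Yx^{-\Gamma}e^{-\Delta x}$ is a basis, then $\det Y$ is a monomial and $\tr A(0)+\tr\Gamma\in\bZ$.
\end{lemma}
\begin{proof}
Put $w=\det Y$. By \eqref{Y}, $\vartheta w/w=\tr(A+\Gamma+\Delta x)$ is a polynomial. It also lies in $K[[1/x]]$ and has an integer constant term. So it is an integer.
\end{proof}

\subsection{Necessary conditions}\label{nec}
We prove $(4)\Rightarrow(3)\Rightarrow(2)\Rightarrow(1)$ in Theorem \ref{main}.

Assume (4). By Theorem \ref{An}, every solution of $\psi$ is a linear combination of terms $g(1/x)x^{-\gamma}(\ln x)^ke^{-\delta x}$ in which $g$ is an $\cE$-function. Multiplying \eqref{fam} by $x^\Gamma e^{\Delta x}$, we see that the same holds for each $f_i(1/x)$. The monomials $x^{-\gamma}(\ln x)^ke^{-\delta x}$, with $\gamma$ taken modulo $\bZ$, are linearly independent over $K((1/x))$. So $f_i$ is a $K[x,1/x]$-linear combination of $\cE$-functions, which gives (3).

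Condition (3) implies (2) by \eqref{prod}. Finally, a place with $r_v(f_i)\le p^{\kappa_\mu/p}$ contributes at least $(1-\kappa_\mu)(\log p)/p$ to $-\log\prod_v\min(r_v(f_i)\pi_v,1)$. So (2) implies (1).

\section{The projector $\Pi$}
\subsection{Construction}
Fix $v$, and $\rho\in p^{\bQ}$ with $\rho<1$. Let $B\in\M_m(K[x])$ be integral at $v$, with the eigenvalues of $B(0)$ in $K$. Let $P(B)$ be the spectral projector of $B(0)$ for the eigenvalues that do \emph{not} reduce into $\bF_p$. It is a polynomial in $B(0)$ with coefficients in $K$ that are integral at $v$.

\begin{lemma}\label{proj}
To each such $B$ one can attach an idempotent $\Pi(B)\in\M_m(\cB_\rho^+)$ with the following properties:
\begin{itemize}
\item[(1)] $\Pi(B)$ has the same rank as $P(B)$, and equals $P(B)$ if $P(B)$ commutes with $B$;
\item[(2)] if $X$ is a matrix over $\cB_\rho$ with $\vartheta X=BX-XB'$, then $\Pi(B)X=X\Pi(B')$.
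\end{itemize}
\end{lemma}
\begin{proof}
We work with $K_v$-linear operators of norm at most $1$ on $\cB_\rho^m$, and write $\equiv$ for congruence modulo operators of norm less than $1$. Two commuting congruent idempotents are equal, since their difference $d$ satisfies $d^3=d$.

Let $T=\vartheta-B$. We have $T\equiv\vartheta-B(0)$ and $\vartheta^p\equiv\vartheta$, whence $T^p-T\equiv B(0)-B(0)^p$. Let $q$ be the cardinality of the residue field, and let $N\ge m$ be a power of $p$. Then
$$W_0:=(T^p-T)^{(q-1)N}\equiv P(B).$$
Put $W_{k+1}=3W_k^2-2W_k^3$. With $\eta_k=W_k^2-W_k$ we have
$$\eta_{k+1}=\eta_k^2(4\eta_k-3),\qquad W_{k+1}-W_k=\eta_k(1-2W_k).$$
So $W_k$ converges to an idempotent $\Pi(B)\equiv P(B)$. It is a limit of polynomials in $T$ that depend only on $v$ and $N$. By the first paragraph it does not depend on $N$, and it equals $P(B)$ when $P(B)$ commutes with $B$. In (2) we have $TX=XT'$, where $T'=\vartheta-B'$, and the assertion follows by passing to the limit.

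The idempotents $\Pi(B-1)$ and $\Pi(B)$ commute and are congruent, so they are equal. As $Tx=x(T+1)$, it follows that $\Pi(B)$ commutes with $x$. By continuity it is $\cB_\rho$-linear. Like $T$, it preserves $(\cB_\rho^+)^m$, so it is a matrix over $\cB_\rho^+$. Its rank is that of its value at $x=0$, which is an idempotent congruent to $P(B)$.
\end{proof}

\subsection{Separation of the exponents}
\begin{proposition}\label{split}
Let $A\in\M_\mu(K[x])$ have a basis with $r_v(Y)>1$ for all $v$ in a large set. Let the $\gamma_j$ represent the exponents modulo $\bQ$. After a gauge transformation in $\GL_\mu(K[x])$ and a constant change of the basis, we have
$$A=\oplus_jA_j,\quad Y=\oplus_jY_j,\quad\Gamma=\oplus_j\Gamma_j,\quad\Delta=\oplus_j\Delta_j,$$
where the eigenvalues of $\Gamma_j$ lie in $\gamma_j+\bQ$.
\end{proposition}
\begin{proof}
Take $v$ in the large set, outside a finite set, and $\rho\in p^{\bQ}$ with $1/r_v(Y)<\rho<1$. By \eqref{Y}, Lemma \ref{proj} applies to $X=Y$, $B=A+\gamma_j$ and $B'=\gamma_j-\Gamma-\Delta x$. The projector $P(B')$ is a polynomial in $\Gamma$, so it commutes with $B'$. Hence
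$$YP(B')Y^{-1}=\Pi(B),$$
where $Y^{-1}$ has entries in $\cB_\rho^-$ by Lemma \ref{det}. The left side has entries in $K((1/x))$, and the right side contains no negative power of $x$. So this matrix lies in $\M_\mu(K[x])$.

Now $1-P(B')$ is the spectral projector of $\Gamma$ for the eigenvalues $\gamma$ such that $\gamma-\gamma_j$ reduces into $\bF_p$. By Lemma \ref{kron}, the product of these projectors over finitely many suitable places is the spectral projector $P_j$ of $\Gamma$ for the class $\gamma_j+\bQ$. Therefore $YP_jY^{-1}\in\M_\mu(K[x])$.

The matrices $YP_jY^{-1}$ are orthogonal idempotents with sum $1$, and they commute with $\vartheta-A$. Choose bases of their images in $K[x]^\mu$, and bases of the $P_jK^\mu$ that diagonalize $\Delta$. In these bases all four matrices are block diagonal.
\end{proof}

\subsection{Irreducible systems}
\begin{proposition}\label{irr}
Let $A\in\M_\mu(K[x])$ be irreducible and have a basis at infinity. Suppose that it has a family of size $n\ge1$ with $r_v(Y)>1$ for all $v$ in a large set.
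\begin{itemize}
\item[(1)] If $n=\mu-1$, all exponents at infinity are congruent modulo $\bQ$.
\item[(2)] If $n=\mu-2$ and the exponents at infinity are rational, the eigenvalues of $A(0)$ are rational.
\end{itemize}
\end{proposition}
\begin{proof}
Take $v$ and $\rho$ as in the previous proof, and let $\cL$ be the fraction field of $\cB_\rho$. We first show:
\begin{itemize}
\item[$(*)$] If $P\ne0$ is a spectral projector of $\Gamma$, then the space $YP\cL^n$ is not spanned by vectors with entries in $\cB_\rho^+$.
\end{itemize}
Suppose it is. Then each ratio $g$ of its Pl\"ucker coordinates lies in the fraction fields of both $\cB_\rho^+$ and $\cB_\rho^-$. By Weierstrass preparation, some nonzero polynomial multiplies $g$ into $\cB_\rho^+\cap\cB_\rho^-=K_v[x]$. So $g\in K_v(x)\cap K((1/x))=K(x)$. The space is therefore defined over $K(x)$. It is nonzero, proper, and stable under $\vartheta-A$, which contradicts irreducibility.

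(1) Put $b=\tr A+\tr(\Gamma+\Delta x)$. Twisting by $x^\gamma$ adds $\gamma$ to $b$, so we may assume $b(0)=0$. By Lemma \ref{det}, the exponent that is missing from the family is then an integer.

Define a nonzero row $\ell$ by $\ell z=\det(Y,z)$. From \eqref{Y} we get $\vartheta\ell=b\ell-\ell A$. Hence $\ell\,\Pi(A)=\Pi(b)\ell=0$, so the image of $\Pi(A)$ lies in $\ker\ell=Y\cL^n$. Put $P=P(-\Gamma-\Delta x)$. Since $\Pi(A)Y=YP$, that image equals $YP\cL^n$. By $(*)$, $P=0$. This holds on a large set of places, so the eigenvalues of $\Gamma$ are rational by Lemma \ref{kron}.

(2) Here $P(-\Gamma-\Delta x)=0$ for almost all $v$, so $\Pi(A)Y=0$ and $\Pi(A)$ has rank at most $2$. This rank is the number of eigenvalues of $A(0)$ that do not reduce into $\bF_p$. It is not $1$, because $\tr A(0)\in\bQ$ by Lemma \ref{det}. If it were $2$, then $Y\cL^n$ would be the image of $1-\Pi(A)$, contrary to $(*)$. So it is $0$, and Lemma \ref{kron} applies.
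\end{proof}

\section{Radii at infinity and generic radii}
Let $A\in\M_\mu(K[x])$, and let $v$ be unramified over $p$, with $A$ integral at $v$. Write $\rho=p^{(u-1)/p}$ and put
$$h_i(u)=\max\Big(0,\ \frac{\log(\pi_v/s_i(\rho)^p)}{\log p}\Big),\qquad H_j=h_1+\dots+h_j .$$
Thus $h_1\ge\dots\ge h_\mu\ge h_{\mu+1}=0$. By (R5), $H_j$ is a maximum of convex functions, so it is convex. For $u\le1$ we have $s_1\ge\pi_v$, that is, $h_1\le1$. Being convex and bounded near $-\infty$, the functions $H_j$ and $-\log s_1$ are nondecreasing.

By (R2), the equation $\vartheta z=(\gamma+\delta x)z$, with $\gamma\in\bZ_p$ and $|\delta|_v\le1$, satisfies
\begin{equation}\label{one}
h_1(u)\le u\quad(u\ge0),\qquad\text{and}\qquad h_1=0\ \text{ if }\delta=0.
\end{equation}

For small $\rho$, Fuchs's theory and Clark's theorem show that $A$ is isomorphic over $F_\rho$ to a constant system. The eigenvalues of this system are those of $A(0)$ modulo $\bZ$. Hence, near $u=-\infty$, we have $h_1=0$ if all these eigenvalues lie in $\bZ_p$, and $h_1=1$ if one of them does not reduce into $\bF_p$.

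\begin{lemma}\label{int}
Let $u_0<1$ and suppose $h_j(u_0)>h_{j+1}(u_0)$. There are integers $e$ and $m\ge0$ such that $H_j(u)=e+mu$ on a right neighbourhood of $u_0$. If the eigenvalues of $A(0)$ lie in $\bZ_p$, then $m\ge1$.
\end{lemma}
\begin{proof}
The push-forward by $t=x^p$ is a differential module over $K(t)$. A cyclic vector presents it by a monic operator in $d/dt$, with coefficients $a_k\in K(t)$. Put $k=(p-1)\mu+j$. Since $\pi_v/\pi_v^p=p$, (R3) and (R4) give
$$p^{(p-1)\mu+H_j(u)}=|a_k|_\tau\,\tau^k,\qquad\tau=\rho^p=p^{u-1},$$
for $u$ near $u_0$. As $v$ is unramified, $|a_k|_\tau$ is piecewise of the form $p^{e'}\tau^{m'}$ with $e',m'\in\bZ$. This gives $e$ and $m$, and $m\ge0$ because $H_j$ is nondecreasing. In the last case, $H_j$ is convex, vanishes near $-\infty$, and is positive at $u_0$. So $m>0$.
\end{proof}

\begin{lemma}\label{gap}
Suppose that the eigenvalues of $A(0)$ lie in $\bZ_p$, and that $H_\mu(u)<1+u$ for some $u\ge0$. Then $s_1(\pi_v)\ge\pi_v^{1/p}$.
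\end{lemma}
\begin{proof}
Suppose $h_1(0)>0$, and let $j$ be the number of positive $h_i(0)$. Lemma \ref{int} with $u_0=0$ gives $e\ge1$ and $m\ge1$. By convexity, $H_\mu(u)\ge H_j(u)\ge1+u$ for all $u\ge0$, contrary to the hypothesis. So $h_1(0)=0$, that is, $s_1(p^{-1/p})\ge\pi_v^{1/p}$. Finally $\pi_v<p^{-1/p}$, and $s_1$ is nonincreasing.
\end{proof}

We now let $v$ vary, and write $s_{1,v}$ for $s_1$.

\begin{proposition}\label{key}
Let $A\in\M_\mu(K[x])$ have a basis at infinity with rational exponents, and an admissible family of size $n\ge1$. Assume one of the following:
\begin{itemize}
\item[(a)] the omitted parameters are all equal (this includes the case $n=\mu$);
\item[(b)] all of them but one are equal, and $A(0)$ has rational eigenvalues.
\end{itemize}
Then $\prod_vs_{1,v}(\pi_v)\ne0$.
\end{proposition}
\begin{proof}
By (R1), (R2) and \eqref{one}, twisting by $e^{\delta x}$ with $|\delta|_v\le1$ does not change $s_1(\pi_v)$. It also preserves the inequality $h_1(u)\le u$ at any given $u\ge0$. We may therefore assume that the repeated omitted parameter is $0$.

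Let $S$ be the large set given by admissibility. Remove from it the finitely many places that are ramified, or at which $A$, a parameter or an exponent is not integral. For $v\in S$, choose a rational $u_0$ with $0<u_0<1-\kappa_\mu$ and $\rho_0=p^{(u_0-1)/p}>1/r_v(Y)$.

\emph{Step 1: $h_1(u_0)\le u_0$.} On every closed annulus with inner radius $\rho_0$, the matrix $Y$ embeds the model in the system $A$. Let $h'_i$ and $H'_j$ be the functions attached to the cokernel. The $H'_j$ are convex on $[u_0,\infty)$ by (R5). On this interval, the $h_i(u)$ consist of the $h'_i(u)$ and of the values for the model. The latter are at most $u$, by \eqref{one}.

For large $u$, the full basis converges by Clark's theorem. The $h'_i(u)$ are then the values attached to the omitted parameters. Thus, for large $u$,
\begin{equation}\label{far}
H'_j(u)=0\ \text{ in case (a)},\qquad H'_j(u)\le u\ \text{ in case (b)}.
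\end{equation}

Suppose that exactly $j\ge1$ of the $h_i(u_0)$ exceed $u_0$. They come from the cokernel, so $H_j=H'_j$ on a right neighbourhood of $u_0$. By Lemma \ref{int}, the right slope $m$ of this function at $u_0$ satisfies $m\ge0$, and $m\ge1$ in case (b). Convexity gives $H'_j(u)>u_0+m(u-u_0)$ for all $u\ge u_0$. This contradicts \eqref{far}.

\emph{Step 2: the eigenvalues of $A(0)$ are rational.} By Step 1 and monotonicity, $h_1<1$ near $-\infty$. So these eigenvalues reduce into $\bF_p$ for all $v\in S$, and Lemma \ref{kron} applies. Being integral at $v$, they lie in $\bZ_p$.

\emph{Step 3.} Twist again so that one parameter of the family is $0$. Then $h_\mu(u_0)=0$ by \eqref{one}, and we still have $h_1(u_0)\le u_0$. Since $(\mu-2)u_0<1$,
$$H_\mu(u_0)\le(\mu-1)u_0<1+u_0 .$$
Lemma \ref{gap} gives $s_{1,v}(\pi_v)\ge\pi_v^{1/p}$ for $v\in S$. We also have $s_{1,v}(\pi_v)\ge\pi_v$ for almost all $v$, and $s_{1,v}>0$ for all $v$. The proposition follows, since
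$$\sum_{v\in S}\frac{\log p}{p(p-1)}+\sum_{v\notin S}\frac{\log p}{p-1}<\infty.\qedhere$$
\end{proof}

\section{Sufficient conditions}
Theorem \ref{MR} concerns operators with a monomial leading coefficient. To pass from systems to such operators, we minimize the degree in $x$, as Andr\'e does in \cite[4.2]{A2}.

\begin{lemma}\label{op}
Let $A\in\M_\mu(K[x])$ have a basis at infinity, and suppose $\prod_vs_{1,v}(\pi_v)\ne0$. For every nonzero row $c\in K[x]^\mu$, some $E$-operator annihilates $cZ$ for all solutions $Z$ of $\vartheta Z=AZ$.
\end{lemma}
\begin{proof}
Let $\cD=K[x,\partial]$ act on the rows $w\in K[x,1/x]^\mu$ by $\partial\cdot w=w'+x^{-1}wA$. Then $L(cZ)=(L\cdot c)Z$ for $L\in\cD$. Let $I\ne0$ be the annihilator of $c$, and let $\Psi\in I$ be a nonzero element of least degree in $x$.

Divide $L\in I$ by $\Psi$ in $K(\partial)[x]$ and clear denominators on the left. The remainder lies in $I$, so it vanishes. Thus $g(\partial)L\in\cD\Psi$ for some nonzero $g\in K[\partial]$. Since $I$ is finitely generated, $I/\cD\Psi$ is a quotient of a finite sum of modules $\cD/\cD g(\partial)$. Each of these is finitely generated over $K[x]$.

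Now invert $x$ in the exact sequence
$$0\to I/\cD\Psi\to\cD/\cD\Psi\to\cD\cdot c\to0 .$$
The outer terms become finitely generated over $K[x,1/x]$, hence so does the middle one. Therefore $K[x,1/x][\partial]\Psi$ contains a monic operator, and the leading coefficient of $\Psi$ is a monomial.

Over $K(x)$, the same sequence presents $\cM_\Psi$ as an extension of a submodule of the dual of the system $A$ by a quotient of a module with constant coefficients. So $\Psi$ satisfies (M2). By (R1) and (R2), $R_v(\Psi,\pi_v)/\pi_v\ge s_{1,v}(\pi_v)$ for almost all $v$. By Theorem \ref{MR}, $x\Psi$ is an $E$-operator.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \S\ref{nec}, it remains to prove $(1)\Rightarrow(4)$ and the last assertion. Lemma \ref{lattice} gives a system $A\in\M_\mu(K[x])$ and a row $c$. The given basis yields a basis of this system with $r_v(Y)\ge\min_ir_v(f_i)$. Apply Proposition \ref{split}, and split $c=(c_j)$ accordingly. Each $c_j$ is nonzero, since $Z\mapsto cZ$ is injective.

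The system $A_j+\gamma_j$ has a basis with rational exponents. This basis is admissible, because $\kappa_\mu$ is nondecreasing in $\mu$. By Proposition \ref{key}(a) and Lemma \ref{op}, some $E$-operator $\Psi_j$ annihilates $c_jZ_j$ for every solution $Z_j$ of $A_j+\gamma_j$. The solutions of $\psi$ are exactly the sums $\sum_jx^{-\gamma_j}c_jZ_j$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(1) Suppose that $\psi$ has an admissible basis with rational exponents. Theorem \ref{main} gives one $E$-operator $\Psi$ annihilating all solutions of $\psi$, so $\psi$ is a right factor of $\Psi$. Conversely, if $\psi$ is a right factor of an $E$-operator $\Psi$, then $\cM_\psi$ is a quotient of $\cM_\Psi$. By Theorem \ref{An}, $\psi$ has a basis with rational exponents, and it satisfies condition (4) of Theorem \ref{main}.

(2) A right factor $\psi$ of $\Psi$ inherits regularity at $0$ and the condition on the slopes at infinity, and $R_v(\psi,\pi_v)\ge R_v(\Psi,\pi_v)$. Now apply Theorem \ref{MR}.

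(3) Assume (M3). The first row of $Y$ gives an admissible basis with rational exponents. For infinitely many $v$, both $Y(1/x)$ and its inverse converge on a neighbourhood of $|x|_v=1$, so the companion matrix has no nonzero finite pole. By (2), the monic form of $\psi$ multiplied by a high power of $x$ is an $E$-operator. The converse is \cite[Theorem 3.8]{M}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{few}]
Let $A\in\M_\mu(K[x])$ be the companion matrix of $\psi$ with respect to $\vartheta$. Cases (2a) and (2b) follow from Proposition \ref{key} and Theorem \ref{MR}. In case (2c), either $n\ge\mu-1$ and (2a) applies, or $n=\mu-2$ and Proposition \ref{irr}(2) reduces us to (2b).

In (1), the exponents at infinity are congruent modulo $\bQ$. This follows from Proposition \ref{irr}(1) if $n=\mu-1$, and from Proposition \ref{split} if $n=\mu$. Then (2a) applies to $x^\gamma\psi x^{-\gamma}$.
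\end{proof}

\section{Sharpness of the conditions}
\subsection{The number of solutions}
\begin{proposition}
For every $\mu\ge3$ there is an irreducible operator of order $\mu$, of the form considered in Theorem \ref{few}, with the following properties. It has a family of size $\mu-2$ with $r_v(f_i)=\pi_v^{-1}$ for almost all $v$, and none of its twists by a power of $x$ is an $E$-operator.
\end{proposition}
\begin{proof}
Put $\beta_j=j/\mu$ for $1\le j\le\mu-2$, put $\beta_{\mu-1}=\sqrt2$, and let
$$\psi=\vartheta^{\mu-1}(\vartheta+\sqrt2)-x\prod_{j=1}^{\mu-1}(\vartheta-\beta_j).$$
No $\beta_j$ is congruent modulo $\bZ$ to $0$ or to $-\sqrt2$, so this hypergeometric operator is irreducible \cite[3.2.1]{K2}. Its only nonzero slope at infinity is $1$, with multiplicity one, so it has a basis there. For $\beta\in\{\beta_1,\dots,\beta_{\mu-2}\}$ it has the solution
$$x^\beta\sum_{k\ge0}(-1)^k\frac{(-\beta)_k^{\mu-1}\,(-\sqrt2-\beta)_k}{\prod_{j=1}^{\mu-1}(1+\beta_j-\beta)_k}\,x^{-k},$$
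where $(\alpha)_k=\alpha(\alpha+1)\cdots(\alpha+k-1)$.

For algebraic $\alpha\in\bZ_p$ which is not an integer $\le0$, we have $|(\alpha)_k|_v^{1/k}\to\pi_v$ \cite{Cl}. If $\alpha$ is integral and does not reduce into $\bF_p$, then $|(\alpha)_k|_v=1$. For $v\nmid2\mu$, the two irrational factors fall under the same case, so they cancel in the limit. The radius is therefore $\pi_v^{-1}$. Every twist of $\psi$ has two exponents at $0$ differing by $\sqrt2$, so it is not an $E$-operator, by Theorem \ref{An}.
\end{proof}

Next consider $(\vartheta^2+x^2-2)\vartheta^{\mu-2}$. It has rational exponents at infinity, and the solutions $(\ln x)^k$, $k<\mu-2$, form an admissible family. It has the exponents $\pm\sqrt2$ at $0$, so it is not an $E$-operator. Thus, in Theorem \ref{few}(2), two distinct parameters cannot be omitted without a further hypothesis such as those in (b) and (c).

\subsection{The threshold}
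The inequality $r_v>1$ required for $\mu\le3$ cannot be relaxed to $r_v\ge1$, as the solution $(1-1/x)^{1/2}$ shows.

For $n=\mu$, the proof of Proposition \ref{key} gives a statement about one place. Suppose that $v$ is unramified, that $A$ and the parameters are integral, and that the exponents at $0$ and at infinity lie in $\bZ_p$. Then
\begin{equation}\label{loc}
r_v(Y)>p^{\kappa_\mu/p}\quad\Longrightarrow\quad s_1(\pi_v)\ge p^{-1/(p(p-1))}.
\end{equation}
The next result shows that no constant smaller than $\kappa_\mu$ works in \eqref{loc} for large $p$. The loss is of order $(\log p)/p$, which is not summable.

\begin{proposition}\label{sharp}
Let $\mu\ge3$, and let $p>\mu+1$ be prime. There is $A\in\M_\mu(\bZ[x])$, with $A(0)$ nilpotent and a basis with $\Gamma=0$ and integer parameters, such that
$$r_p(Y)\ge p^{\kappa_\mu/p-1/(p(p-1))}\qquad\text{and}\qquad s_1(\pi_p)\le p^{-1/(\mu p)}.$$
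\end{proposition}
\begin{proof}
Write $\kappa=\kappa_\mu$, $D=\operatorname{diag}(1,\dots,\mu)$ and $w=e_{\mu-1}+e_\mu$. Let $A=B+Dx$, where
$$Be_1=pw,\quad Be_i=pe_{i-1}\ \ (2\le i\le\mu-2),\quad Be_{\mu-1}=e_{\mu-2},\quad Be_\mu=-e_{\mu-2}.$$
Then $Bw=0$, $B^{\mu-1}z=p^{\mu-2}(z_{\mu-1}-z_\mu)w$ and $B^\mu=0$.

\emph{Solutions at infinity.} Fix $j$. For $i\ne j$, the inverse $J_i$ of $\vartheta-(i-j)x$ is given by
$$J_i(x^{-n})=-\sum_{m>n}\frac{(-1)^{m-n-1}}{(i-j)^{m-n}}\,\frac{(m-1)!}{n!}\,x^{-m}\qquad(n\ge0).$$
Let $J_j=\vartheta^{-1}$, defined on series without constant term, and let $J=\operatorname{diag}(J_1,\dots,J_\mu)$. Put $W=\sum_{k\ge0}(JB)^ke_j$. Since $B$ has zero diagonal, $J_j$ is only ever applied directly after some $J_i$ with $i\ne j$. So the sum is defined and converges $1/x$-adically, and $e^{jx}W$ is a solution. These solutions form a basis with $Y=1+O(1/x)$.

Put $\omega(n)=(1+\kappa)\lfloor n/p\rfloor-\ord_p(n!)$ and $\|\sum a_nx^{-n}\|=\sup_n|a_n|_p\,p^{\omega(n)}$. The increment $\omega(m)-\omega(m-1)$ is $0$ if $p\nmid m$, and $1+\kappa-\ord_pm$ otherwise. In particular it is at most $\ord_pm$. The formula for $J_i$ then gives
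$$\|J_i\|\le p^\kappa,\qquad\|J_jJ_i\|\le p^{1+\kappa}\qquad(i\ne j).$$
Expand $(JB)^ke_j$ as a sum over paths. Any $\mu-1$ consecutive steps go once round the cycle $\{\mu-1,\mu\}\to\mu-2\to\dots\to1\to\{\mu-1,\mu\}$. They carry a factor $\pm p^{\mu-2}$ and meet $j$ at most once. Count $p^\kappa$ for each $J_i$ with $i\ne j$, and $p$ for each $J_j$. A full turn then contributes at most
$$p^{-(\mu-2)}\,p^{1+(\mu-2)\kappa}=1.$$
So $\|W\|<\infty$. The bound on $r_p(Y)$ follows, since $\omega(n)/n\to\kappa/p-1/(p(p-1))$.

\emph{A solution at $0$.} Let $Z=\sum Z_nx^n$, with $Z_0=w$ and $Z_n=(n-B)^{-1}DZ_{n-1}$. Here $(n-B)^{-1}=\sum_{k<\mu}B^k/n^{k+1}$. For $k\ge1$ the matrix $B^k$ is divisible by $p^{k-1}$, and for $k\le\mu-2$ its last two rows are divisible by $p^k$. Hence:
\begin{itemize}
\item if $p\nmid n$, then $(n-B)^{-1}$ is integral, and modulo $p$ it multiplies the last two coordinates by $1/n$;
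\item if $p\mid n$, then $p^{2-\mu}n^\mu(n-B)^{-1}$ is integral, and modulo $p$ it sends the last two coordinates $(a,b)$ to $(a-b,a-b)$.
\end{itemize}
As $(\mu-1)^p-\mu^p$ is a unit, induction on $k$ gives $\ord_pZ_{kp}=k(\mu-2)-\mu\ord_p((kp)!)$. Therefore
$$r_p(Z)\le p^{(\mu-2)/p}\pi_p^\mu\le p^{-1/p}\pi_p .$$

It remains to show that $r_p(Z)\ge\rho\,s_1(\rho)^\mu$ and to take $\rho=\pi_p$. This is a form of Christol's transfer principle \cite{Ch}, and here it has a short proof. Let $T=\vartheta-A$. Since $B^\mu=0$, the operator $(T-k)^\mu$ maps $x^k\bQ[[x]]^\mu$ into $x^{k+1}\bQ[[x]]^\mu$. Since $TZ=0$ and $Z-w=O(x)$, it follows that
$$Z\equiv\pm\binom{T-1}{n}^{\mu}w\pmod{x^{n+1}}.$$
As $T-1=xTx^{-1}$, we get $|Z_n|_p\rho^n\le\|\binom Tn\|^\mu$. The required inequality now follows from (R1).
\end{proof}

The system in Proposition \ref{sharp} depends on $p$. It shows that the local estimate \eqref{loc} is sharp, but it is not a counterexample to Theorem \ref{main} with a smaller constant.

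\end{document}
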